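\documentclass[a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\cL{\mathcal{L}}
\newcommand\apschur{\mathrm{AP}_{p,\mathrm{cb}}^{\mathrm{Schur}}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Lip{Lip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introlp}{Theorem \ref{thm:lp}}

\title[Simple Lie groups without the AP: a short proof]{Simple Lie groups without the Approximation Property: a short proof}
\author{Claude}
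\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haagerup and de Laat that no connected simple Lie group of real rank at least two has the Approximation Property. A single argument, based on Plancherel's theorem on the real line and a quantitative Mautner lemma, covers all these groups, including $\SL(3,\bbR)$, $\Sp(2,\bbR)$ and the universal covering group of the latter. The same argument shows that the noncommutative $L^p$-spaces associated with lattices in any of these groups fail the operator space approximation property for $p \in (1,\frac43) \cup (4,\infty)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
This article is concerned with the Approximation Property (AP) for Lie groups. Lafforgue and de la Salle showed that $\SL(3,\bbR)$ fails the AP \cite{ldls}. Haagerup and de Laat then did the same for $\Sp(2,\bbR)$ \cite{hdl1} and for its universal covering group $\widetilde{\Sp}(2,\bbR)$ \cite{hdl2}. By structure theory, these three cases settle the question for every connected simple Lie group of higher rank, that is, of real rank at least two. Our aim is to replace the three proofs, as well as the reduction to them, by one short argument.

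The AP is due to Haagerup and Kraus \cite{hk}. It asks that the constant function $1$ be a weak-* limit of elements of the Fourier algebra $A(G)$ in the space $M_0A(G)$ of completely bounded Fourier multipliers. It is implied by weak amenability, which holds in real rank zero and one \cite{ch}, \cite{hansen}. As in \cite{hdl2}, we quote this half of the following classification \cite[Theorem 5.1]{hdl2}. The other half is proved here from first principles.

\begin{intromain}
The connected simple Lie groups with the AP are exactly those of real rank at most one.
\end{intromain}

The proofs in \cite{ldls}, \cite{hdl1} and \cite{hdl2} follow a scheme from Lafforgue's work on strong property (T) \cite{lafforgue}; see \cite{icm} for a streamlined account. A multiplier is averaged over a compact subgroup, H\"older estimates are obtained from spherical functions, and these estimates are chained along zigzag paths in the Weyl chamber. For $\Sp(2,\bbR)$, this takes two Gelfand pairs and uniform bounds on Jacobi polynomials. For $\widetilde{\Sp}(2,\bbR)$, one must also follow a central parameter through an explicit model of the covering. A second method averages over root subgroups. It was developed for actions on Banach spaces by Oppenheim \cite{oppenheim} and by de Laat and de la Salle \cite{dldls2}. Recently, de Laat used it to prove that $C^*_\lambda(\SL(3,\bbZ))$ fails even Grothendieck's approximation property \cite{dl2}, which recovers the case of $\SL(3,\bbR)$. This method compares products of averages over all root subgroups of a rank two group, by a sequence of moves that depends on the root system.

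We proceed differently. We make the multipliers smooth instead of invariant, and we evaluate them along the powers of one element $a=\exp H$. The elements $g$ for which $\varphi(ga^n)-\varphi(a^n)$ decays exponentially, uniformly in $\varphi$, form a subgroup. For each simple root, Mautner's argument shows that this subgroup contains a positive one-parameter root subgroup. A commutator with an adjacent simple root, together with Plancherel's theorem, shows that it contains the opposite one (Lemma \ref{lem:commutator}). It therefore contains $a$. So $\varphi(a^n)$ converges uniformly in $\varphi$, and this rules out the AP. No polar decomposition, special functions or paths in the Weyl chamber are needed. All identities take place between exponentials, so the center of the group plays no role.

Several ingredients are borrowed. The plan of turning a H\"older estimate into an exponential Cauchy estimate is Lafforgue's, and Lemma \ref{lem:hoelder} is a real counterpart of the estimates for point-line incidences over finite rings in \cite{lafforgue} and \cite[Section 4]{ldls}. Related estimates on Heisenberg groups are central to \cite{oppenheim}, \cite{dldls2} and \cite{dl2}. Gaining invariance from contraction and then passing to the generated subgroup is the classical argument of \cite{mautner} and \cite{howemoore}. Quantitative forms of Mautner's lemma are used in \cite{lafforgue} and \cite{dldls1} to pass from a rank two subgroup to the ambient group. The use of a weak-* continuous functional as the obstruction to the AP comes from \cite{hkdl}. What appears to be new is Lemma \ref{lem:commutator}, with the observation that it forces $a$ itself into the subgroup above.

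The argument accepts any positive H\"older exponent, and so it also applies to Schur multipliers on Schatten classes. This has consequences for the operator space approximation property (OAP) and the completely bounded approximation property (CBAP) of the noncommutative $L^p$-spaces of group von Neumann algebras $L(\Gamma)$.

\begin{introlp}
If $\Gamma$ is a lattice in a connected simple Lie group of higher rank and $p \in (1,\frac43) \cup (4,\infty)$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP.
\end{introlp}

For $\SL(3,\bbR)$, this is proved in \cite{ldls}. For general higher rank groups, it was obtained for $p>12$ in \cite{dl1} and \cite{hdl2} and for $p>10$ in \cite{dldls1}, in each case with the conjugate exponents.

Section \ref{sec:preliminaries} lists the standard facts that we use. Section \ref{sec:noap} contains the whole proof that higher rank groups fail the AP. Section \ref{sec:lp} adapts it to Schatten classes, and the two theorems above are deduced in Section \ref{sec:main}.

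\section{Preliminaries} \label{sec:preliminaries}

\subsection{Restricted roots} \label{subsec:roots}
Let $G$ be a connected Lie group whose Lie algebra $\fg$ is simple. Such a group is unimodular. Fix a Cartan decomposition $\fg=\mathfrak{k}+\mathfrak{p}$ with involution $\theta$, and a maximal abelian subspace $\fa$ of $\mathfrak{p}$. The real rank of $G$ is $\ell=\dim\fa$. Assume that $\ell\geq1$. The following facts are standard (see \cite[Sections VI.4 and VI.5]{knapp}).

A system of simple restricted roots $\alpha_1,\ldots,\alpha_\ell$ is a basis of $\fa^*$. Let $H_1,\ldots,H_\ell$ be the basis of $\fa$ that corresponds to it under the Killing form. Choose a nonzero $E_i$ in the root space $\fg_{\alpha_i}$. Then $[E_i,\theta E_i]$ is a nonzero multiple of $H_i$, so a suitable multiple $F_i \in \fg_{-\alpha_i}$ of $\theta E_i$ satisfies
\begin{equation} \label{eq:relations}
  [E_i,F_i]=H_i, \qquad [E_j,F_i]=0 \quad (j \neq i).
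\end{equation}
The second relation holds because $\alpha_j-\alpha_i$ is neither zero nor a root. Since $F_i$ is a root vector, $\ad F_i$ is nilpotent.

As $\fg$ is simple, its restricted root system is irreducible. Hence, if $\ell \geq 2$, then
\begin{equation} \label{eq:neighbor}
  \text{for every } i \text{ there is a } j \neq i \text{ with } \alpha_i(H_j) \neq 0.
\end{equation}

\subsection{Completely bounded Fourier multipliers}
The Fourier algebra $A(G)$ consists of the matrix coefficients of the left regular representation. It is contained in $C_0(G) \cap M_0A(G)$. For $M_0A(G)$ we only need the following description \cite{bf}, \cite{jolissaint}, which the reader may take as the definition. A function $\varphi$ lies in $M_0A(G)$ exactly when
\begin{equation} \label{eq:factorization}
  \varphi(gh)=\langle P(h),Q(g) \rangle \qquad (g,h \in G)
\end{equation}
for some bounded continuous maps $P,Q$ from $G$ to a Hilbert space. Its norm is the least possible value of $\|P\|_\infty\|Q\|_\infty$. This norm dominates $\|\varphi\|_\infty$ and is invariant under left and right translations.

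\subsection{The Approximation Property} \label{subsec:ap}
For $u \in L^1(G)$, write $\langle \varphi,u \rangle=\int_G \varphi u$ and
\[
  \|u\|_*=\sup\{|\langle \varphi,u \rangle| \mid \|\varphi\|_{M_0A(G)} \leq 1\}.
\]
The completion $M_0A(G)_*$ of $L^1(G)$ in this norm has $M_0A(G)$ as its dual \cite[Proposition 1.10]{dch}. The group $G$ has the AP if some net $(\varphi_\iota)$ in $A(G)$ satisfies $\langle \varphi_\iota,\mu \rangle \to \langle 1,\mu \rangle$ for every $\mu \in M_0A(G)_*$.

The group is weakly amenable if some net in $A(G)$ is bounded in $M_0A(G)$ and tends to $1$ uniformly on compact sets. Since $C_c(G)$ is dense in $M_0A(G)_*$, such a net also witnesses the AP.

\subsection{Schur multipliers on Schatten classes} \label{subsec:schur}
This subsection is not used for the results on the AP. Let $S^p$ be the Schatten class, with norm $\|\cdot\|_p$, and put $\check\varphi(g,h)=\varphi(g^{-1}h)$. A group $G$ has the $\apschur$ \cite[Definition 2.2]{ldls} if some net $(\varphi_\iota)$ in $A(G)$ tends to $1$ uniformly on compact sets, while the Schur multipliers with symbols $\check\varphi_\iota$ have uniformly bounded completely bounded norms on $S^p(L^2(G))$.

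For a continuous function $\varphi$ on $G$, let $\|\varphi\|_{(p)} \in [0,\infty]$ be the least constant such that
\[
  \big\|\big(\varphi(g_ih_j)x_{ij}\big)_{i,j}\big\|_p \leq \|\varphi\|_{(p)}\|x\|_p
\]
for all finite square matrices $x=(x_{ij})$ and all $g_i,h_j \in G$, repetitions allowed. This norm, too, dominates $\|\varphi\|_\infty$ and is translation invariant. We use the following general results from \cite{ldls}.
\begin{enumerate}
\item[(S1)] The completely bounded norm of the Schur multiplier $\check\varphi$ on $S^p(L^2(G))$ is at least $\|\varphi\|_{(p)}$ (Theorem 1.19; repeated points are absorbed by matrix amplification).
\item[(S2)] The $\apschur$ is unchanged when $p$ is replaced by its conjugate exponent, and the property for $p=\infty$ implies it for all $p$ (Section 1.2 and Proposition 2.3).
\item[(S3)] If $\Gamma$ is a lattice in $G$, $1<p<\infty$, and $L^p(L(\Gamma))$ has the OAP or the CBAP, then $G$ has the $\apschur$ (Corollary 3.13 and Theorem 2.5).
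\end{enumerate}

\section{Higher rank simple Lie groups do not have the AP} \label{sec:noap}
Throughout this section, $G$ is a connected simple Lie group of real rank $\ell \geq 2$, with arbitrary center.

\begin{thm} \label{thm:noap}
The group $G$ fails the AP.
\end{thm}

Let $H \in \fa$ be determined by $\alpha_1(H)=\dots=\alpha_\ell(H)=1$, and put $a=\exp H$. Since $\Ad(a^n)E_1=e^nE_1$, the sequence $(a^n)_{n \geq 0}$ leaves every compact subset of $G$. Fix a norm $|\cdot|$ on $\fg$.

\begin{dfn} \label{dfn:class}
For a smooth function $\varphi$ on $G$, let $\Lip(\varphi)$ be the supremum of the absolute values of
\[
  \frac{d}{dt}\Big|_{t=0}\varphi(\exp(tX)g) \qquad \text{and} \qquad \frac{d}{dt}\Big|_{t=0}\varphi(g\exp(tX))
\]
over all $g \in G$ and $|X| \leq 1$. Let $\cL$ be the space of smooth functions for which
\[
  \|\varphi\|_{\cL}=\|\varphi\|_{M_0A(G)}+\Lip(\varphi)<\infty.
\]
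\end{dfn}

Multipliers are brought into $\cL$ by smoothing. Fix a nonnegative $f \in C_c^\infty(G)$ with integral $1$, and put
\[
  \varphi^f(g)=\int_G\int_G f(x)f(y)\varphi(xgy)\,dx\,dy.
\]
Note that $1^f=1$, and that $\varphi^f \in C_0(G)$ whenever $\varphi \in C_0(G)$.

\begin{lem} \label{lem:smoothing}
There is a constant $C_f$ such that $\varphi^f \in \cL$ and $\|\varphi^f\|_{\cL} \leq C_f\|\varphi\|_{M_0A(G)}$ for all $\varphi \in M_0A(G)$.
\end{lem}
\begin{proof}
Averaging $P$ and $Q$ in \eqref{eq:factorization} gives $\|\varphi^f\|_{M_0A(G)} \leq \|\varphi\|_{M_0A(G)}$. By invariance of the Haar measure,
\[
  \varphi^f(g_1gg_2)=\int_G\int_G f(xg_1^{-1})f(g_2^{-1}y)\varphi(xgy)\,dx\,dy.
\]
Differentiation in $g_1$ and $g_2$ shows that $\varphi^f$ is smooth and that $\Lip(\varphi^f)$ is at most $\|\varphi\|_\infty$ times a constant depending on $f$.
\end{proof}

\begin{prp} \label{prp:cauchy}
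There are $C,\varepsilon>0$ such that for all $\varphi \in \cL$ and $n \geq 0$,
\[
  |\varphi(a^{n+1})-\varphi(a^n)| \leq Ce^{-\varepsilon n}\|\varphi\|_{\cL}.
\]
\end{prp}

Before proving the proposition, we derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:noap} from Proposition \ref{prp:cauchy}]
Let $u_n=f*\delta_{a^n}*f \in L^1(G)$, so that $\langle \varphi,u_n \rangle=\varphi^f(a^n)$. By Lemma \ref{lem:smoothing} and the proposition, $\|u_{n+1}-u_n\|_* \leq CC_fe^{-\varepsilon n}$. Hence $(u_n)$ converges to an element $\mu \in M_0A(G)_*$, and
\[
  \langle \varphi,\mu \rangle=\lim_{n \to \infty}\varphi^f(a^n) \qquad (\varphi \in M_0A(G)).
\]
This limit is $1$ for $\varphi=1$, and it is $0$ for $\varphi \in A(G) \subset C_0(G)$. So no net in $A(G)$ converges weak-* to $1$.
\end{proof}

It remains to prove Proposition \ref{prp:cauchy}. We first reformulate it.

\begin{dfn}
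Let $G_\infty$ be the set of all $g \in G$ for which there are $C,\varepsilon>0$, depending on $g$, such that
\[
  |\varphi(ga^n)-\varphi(a^n)| \leq Ce^{-\varepsilon n}\|\varphi\|_{\cL} \qquad (\varphi \in \cL,\ n \geq 0).
\]
Let $\fg_\infty=\{X \in \fg \mid \exp(tX) \in G_\infty \text{ for all } t \in \bbR\}$.
\end{dfn}

The proposition says that $a \in G_\infty$. We will show that $H \in \fg_\infty$.

\begin{lem} \label{lem:subgroup}
The set $G_\infty$ is a subgroup of $G$, and $\fg_\infty$ is a Lie subalgebra of $\fg$.
\end{lem}
\begin{proof}
Put $\varphi_g(x)=\varphi(gx)$. Since $g\exp(tX)=\exp(t\Ad(g)X)g$, we have $\|\varphi_g\|_{\cL} \leq (1+\|\Ad(g)\|)\|\varphi\|_{\cL}$. Clearly $1 \in G_\infty$. For $g,h \in G_\infty$ and $k=gh^{-1}$, the identity
\[
  \varphi(ka^n)-\varphi(a^n)=\big(\varphi_k(a^n)-\varphi_k(ha^n)\big)+\big(\varphi(ga^n)-\varphi(a^n)\big)
\]
shows that $k \in G_\infty$. So $G_\infty$ is a subgroup.

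The second assertion is a standard fact about arbitrary subgroups, closed or not; we recall the proof. Let $\mathfrak{v}$ be the linear span of $\fg_\infty$. For $X \in \fg_\infty$, the maps $\Ad(\exp(tX))$ preserve $\fg_\infty$, so $[X,\mathfrak{v}] \subset \mathfrak{v}$. Thus $\mathfrak{v}$ is a subalgebra. Choose a basis $X_1,\ldots,X_m$ of $\mathfrak{v}$ inside $\fg_\infty$. The products $\exp(t_1X_1)\cdots\exp(t_mX_m)$ lie in $G_\infty$. By the inverse function theorem, they cover a neighborhood of the identity in the connected Lie subgroup with Lie algebra $\mathfrak{v}$. Hence $G_\infty$ contains this subgroup, and $\fg_\infty=\mathfrak{v}$.
\end{proof}

The next lemma is Mautner's argument.

\begin{lem} \label{lem:mautner}
If $Y \in \fg$ and $[H,Y]=Y$, then $Y \in \fg_\infty$.
\end{lem}
\begin{proof}
We have
\begin{equation} \label{eq:contraction}
  \exp(tY)a^n=a^n\exp(te^{-n}Y),
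\end{equation}
so $|\varphi(\exp(tY)a^n)-\varphi(a^n)| \leq |tY|e^{-n}\Lip(\varphi)$.
\end{proof}

To reach the negative roots, we need one analytic estimate. Given continuous maps $\sigma,\tau:\bbR^2 \to G$ and a continuous function $\varphi$ on $G$, put
\begin{equation} \label{eq:average}
  I(z)=\int_{[0,1]^3}\varphi\big(\sigma(s,y+rs-z)\,\tau(r,y)\big)\,dr\,ds\,dy \qquad (0 \leq z \leq 1).
\end{equation}

\begin{lem} \label{lem:hoelder}
For all $\sigma,\tau$ as above and $\varphi \in M_0A(G)$, we have
\[
  |I(z)-I(0)| \leq 7z^{\frac12}\|\varphi\|_{M_0A(G)} \qquad (0 \leq z \leq 1).
\]
\end{lem}
\begin{proof}
Take $P,Q$ as in \eqref{eq:factorization} with $\|P\|_\infty\|Q\|_\infty=\|\varphi\|_{M_0A(G)}$. Let $u=P \circ \tau$ on $[0,1]^2$ and $v=Q \circ \sigma$ on $[0,1] \times [-1,2]$, both extended by zero to $\bbR^2$. Then $\|u\|_{L^2}\|v\|_{L^2} \leq \sqrt3\,\|\varphi\|_{M_0A(G)}$. Let $\hat u,\hat v$ be their Fourier transforms in the second variable. Plancherel's theorem in $y$, for Hilbert space valued functions, gives
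\[
  I(z)=\int_0^1\!\!\int_0^1\!\!\int_{\bbR}\langle u(r,y),v(s,y+rs-z) \rangle\,dy\,dr\,ds=\int_{\bbR}e^{2\pi i\xi z}J(\xi)\,d\xi,
\]
where
\[
  J(\xi)=\int_0^1\Big\langle \int_0^1e^{-2\pi i\xi rs}\,\hat u(r,\xi)\,dr,\ \hat v(s,\xi) \Big\rangle\,ds.
\]
(Fubini's theorem applies by the Cauchy--Schwarz inequality in $\xi$.) The inner integral is the Fourier transform of $\hat u(\cdot,\xi)$ at the point $\xi s$. So a second application of Plancherel's theorem gives
\[
  |J(\xi)| \leq |\xi|^{-\frac12}\|\hat u(\cdot,\xi)\|_{L^2}\|\hat v(\cdot,\xi)\|_{L^2} \qquad (\xi \neq 0).
\]
Also, $|e^{2\pi i\xi z}-1| \leq \min\{2,2\pi|\xi|z\} \leq 2(\pi|\xi|z)^{\frac12}$. The powers of $|\xi|$ cancel, and the Cauchy--Schwarz inequality yields $|I(z)-I(0)| \leq 2(\pi z)^{\frac12}\|u\|_{L^2}\|v\|_{L^2}$. Finally, $2\sqrt{3\pi}<7$.
\end{proof}

\begin{lem} \label{lem:commutator}
Let $X,Y \in \fg$ and $Z=[Y,X]$. Suppose that $[H,Y]=Y$, that $[Y,Z]=0$, and that $\ad Z$ is nilpotent. Then $Z \in \fg_\infty$.
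\end{lem}
\begin{proof}
Since $X$ may be replaced by any multiple, it is enough to show that $\exp Z \in G_\infty$. Let $\varphi \in \cL$ and $n \geq 0$. Below, $C$ denotes constants that are independent of $\varphi$, of $n$, and of $r,s,y,z \in [0,1]$. Put $d=\dim\fg$, $L=e^{n/(4d)}$ and $M=e^{n/2}$, and consider \eqref{eq:average} with
\[
  \sigma(s,b)=\exp(-bLZ)\exp(sMY), \qquad \tau(r,y)=\exp\Big(yLZ+\frac{rL}{M}X\Big)a^n.
\]
We claim that
\begin{equation} \label{eq:claim}
  \big|\varphi\big(\sigma(s,y+rs-z)\tau(r,y)\big)-\varphi\big(\exp(zLZ)a^n\big)\big| \leq Ce^{-n/4}\Lip(\varphi).
\end{equation}

Write $w=y+rs \in [0,2]$ and $V=\frac{rL}{M}X$. Since $[Y,Z]=0$, the map $\Ad(\exp(sMY))$ fixes $Z$ and sends $X$ to $X+sMZ$. It therefore sends $yLZ+V$ to $wLZ+V$. Moving $\exp(sMY)$ to the right and using \eqref{eq:contraction}, we get
\begin{equation} \label{eq:product}
  \sigma(s,w-z)\tau(r,y)=\exp((z-w)LZ)\exp(wLZ+V)\,a^n\exp(sMe^{-n}Y).
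\end{equation}
Deleting the last factor changes the value of $\varphi$ by at most $|Y|e^{-n/2}\Lip(\varphi)$. What remains is the endpoint $\gamma(1)$ of the path
\[
  \gamma(t)=\exp((z-tw)LZ)\exp(t(wLZ+V))\,a^n \qquad (0 \leq t \leq 1),
\]
which starts at $\gamma(0)=\exp(zLZ)a^n$. By the product rule, its velocity, translated from the right to the identity, is
\[
  \gamma'(t)\gamma(t)^{-1}=-wLZ+e^{(z-tw)L\ad Z}(wLZ+V)=e^{(z-tw)L\ad Z}V.
\]
Since $(\ad Z)^d=0$, $|z-tw| \leq 2$ and $L \geq 1$, this vector has norm at most $CL^d/M=Ce^{-n/4}$. Hence $|\varphi(\gamma(1))-\varphi(\gamma(0))| \leq Ce^{-n/4}\Lip(\varphi)$, which proves \eqref{eq:claim}.

Integration of \eqref{eq:claim} over $r,s,y$ gives $|I(z)-\varphi(\exp(zLZ)a^n)| \leq Ce^{-n/4}\Lip(\varphi)$. We use this for $z=1/L$ and for $z=0$. With Lemma \ref{lem:hoelder}, we obtain
\begin{align*}
  |\varphi(\exp(Z)a^n)-\varphi(a^n)| &\leq 7L^{-\frac12}\|\varphi\|_{M_0A(G)}+Ce^{-n/4}\Lip(\varphi) \\
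  &\leq Ce^{-n/(8d)}\|\varphi\|_{\cL}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:cauchy}]
Let $1 \leq i \leq \ell$. Since $[H,E_i]=E_i$, Lemma \ref{lem:mautner} gives $E_i \in \fg_\infty$. Choose $j \neq i$ as in \eqref{eq:neighbor}. By \eqref{eq:relations} and the Jacobi identity,
\[
  [E_j,F_i]=0, \qquad [E_j,[F_j,F_i]]=[H_j,F_i]=-\alpha_i(H_j)F_i.
\]
Hence Lemma \ref{lem:commutator} applies with $Y=E_j$, $X=-\alpha_i(H_j)^{-1}[F_j,F_i]$ and $Z=F_i$, and it gives $F_i \in \fg_\infty$. By Lemma \ref{lem:subgroup}, $\fg_\infty$ contains every $H_i=[E_i,F_i]$, and therefore their span $\fa$. In particular, $a=\exp H \in G_\infty$.
\end{proof}

\begin{rmk}
The assumption on the rank entered only through \eqref{eq:neighbor}. For $G=\widetilde{\Sp}(2,\bbR)$, Theorem \ref{thm:noap} is \cite[Theorem 3.2]{hdl2}, and the proof above uses Lemma \ref{lem:commutator} twice, once for each simple root.
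\end{rmk}

\section{Noncommutative $L^p$-spaces associated with higher rank lattices} \label{sec:lp}
We keep the notation of Section \ref{sec:noap}. In view of (S3), our result on noncommutative $L^p$-spaces rests on the following statement about $G$.

\begin{thm} \label{thm:noapschur}
The group $G$ fails the $\apschur$ for every $p \in [1,\frac43) \cup (4,\infty]$.
\end{thm}

The only step of Section \ref{sec:noap} that needs a new proof is Lemma \ref{lem:hoelder}.

\begin{lem} \label{lem:hoelderp}
For $4<p<\infty$, there is a constant $C_p$ such that for all continuous $\sigma,\tau$ and all continuous $\varphi$ with $\|\varphi\|_{(p)}<\infty$, the function \eqref{eq:average} satisfies
\[
  |I(z)-I(0)| \leq C_p\,z^{\frac12-\frac2p}\|\varphi\|_{(p)} \qquad (0 \leq z \leq 1).
\]
\end{lem}
\begin{proof}
Let $\Omega=[0,1] \times [-\pi,\pi]$ and $\Omega_0=[0,1]^2$. For $k \in L^2(\Omega \times \Omega)$, let $T_k$ be the operator on $L^2(\Omega)$ with kernel $k$. We first show that
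\begin{equation} \label{eq:pairing}
  \Big|\int_\Omega\int_{\Omega_0}\varphi(\sigma(\omega)\tau(\eta))\,k(\omega,\eta)\,d\eta\,d\omega\Big| \leq \sqrt{2\pi}\,\|\varphi\|_{(p)}\|T_k\|_p.
\end{equation}
Cut $\Omega$ into $N$ congruent rectangles $A_i$ and $\Omega_0$ into $N$ congruent rectangles $B_j$, and pick $\omega_i \in A_i$ and $\eta_j \in B_j$. The numbers $x_{ij}=\frac{N}{\sqrt{2\pi}}\int_{A_i \times B_j}k$ are the coefficients of $T_k$ with respect to two orthonormal families, so $\|x\|_p \leq \|T_k\|_p$. The sum of the entries of an $N \times N$ matrix has modulus at most $N$ times its $S^p$-norm. Hence
\[
  \Big|\sum_{i,j}\varphi(\sigma(\omega_i)\tau(\eta_j))\int_{A_i \times B_j}k\,\Big| \leq \sqrt{2\pi}\,\|\varphi\|_{(p)}\|T_k\|_p.
\]
Letting the diameters of the rectangles tend to zero, we obtain \eqref{eq:pairing} by uniform continuity.

Since $I$ is continuous, we may assume that $0<z<1$. For $0<\delta<1-z$, let $\kappa$ be the $2\pi$-periodic function that equals $\delta^{-1}(1_{[z,z+\delta]}-1_{[0,\delta]})$ on $[-\pi,\pi]$, and put
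\[
  k\big((s,b),(r,y)\big)=\kappa(y+rs-b).
\]
If $r,s,y \in [0,1]$ and $b$ runs through $[-\pi,\pi]$, then $t=y+rs-b$ runs through an interval of length $2\pi$ that contains $[0,1]$. So the integral in \eqref{eq:pairing} equals $\int_0^1\kappa(t)I(t)\,dt$, which tends to $I(z)-I(0)$ as $\delta \to 0$.

It remains to bound $\|T_k\|_p$ independently of $\delta$. For $m \in \bbZ$, let $R_m$ be the operator on $L^2[0,1]$ with kernel $e^{-imrs}$, and let $c_m=\int_0^1\kappa(t)e^{imt}\,dt$. Then $T_k$ maps $\psi(r)e^{imy}$ to $c_m(R_m\psi)(s)e^{imb}$, so $T_k$ is unitarily equivalent to $\bigoplus_m c_mR_m$. We have $|c_m| \leq |e^{imz}-1| \leq \min\{2,|m|z\}$; in particular, $c_0=0$. Moreover, $\|R_m\|_2=1$, and $\|R_m\|_\infty \leq (2\pi/|m|)^{\frac12}$ for $m \neq 0$ by Plancherel's theorem. From $\|R_m\|_p^p \leq \|R_m\|_2^2\|R_m\|_\infty^{p-2}$, we conclude that
\[
  \|T_k\|_p^p \leq 2(2\pi)^{\frac p2-1}\Big(z^p\sum_{1 \leq m \leq 1/z}m^{\frac p2+1}+2^p\sum_{m>1/z}m^{1-\frac p2}\Big).
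\]
Since $p>4$, both terms are at most $z^{\frac p2-2}$ times a constant depending only on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noapschur}]
By (S2), we may assume that $4<p<\infty$. Replace $\|\cdot\|_{M_0A(G)}$ by $\|\cdot\|_{(p)}$ in Definition \ref{dfn:class}. Lemma \ref{lem:smoothing} remains valid, because $\|\varphi^f\|_{(p)} \leq \|\varphi\|_{(p)}$ by the triangle inequality. The proofs of Lemmas \ref{lem:subgroup} and \ref{lem:mautner} are unchanged. At the end of the proof of Lemma \ref{lem:commutator}, Lemma \ref{lem:hoelderp} replaces the factor $7L^{-\frac12}$ by $C_pL^{-(\frac12-\frac2p)}$, which still decays exponentially in $n$. So Proposition \ref{prp:cauchy} holds for the new norm, and there are $C,\varepsilon>0$ such that
\[
  |\varphi^f(a^{n+1})-\varphi^f(a^n)| \leq Ce^{-\varepsilon n}\|\varphi\|_{(p)}
\]
for all continuous $\varphi$ and $n \geq 0$. If $\varphi \in A(G)$, then $\varphi^f(a^n) \to 0$, and summation gives
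\[
  |\varphi^f(a^n)| \leq \frac{Ce^{-\varepsilon n}}{1-e^{-\varepsilon}}\|\varphi\|_{(p)}.
\]
Suppose that a net $(\varphi_\iota)$ witnesses the $\apschur$. By (S1), $\sup_\iota\|\varphi_\iota\|_{(p)}<\infty$, so there is an $n$ with $|\varphi_\iota^f(a^n)| \leq \frac12$ for all $\iota$. But $\varphi_\iota \to 1$ uniformly on compact sets, so $\varphi_\iota^f(a^n) \to 1$. This is a contradiction.
\end{proof}

\section{Main results} \label{sec:main}
We can now prove the two theorems announced in the introduction.

\begin{thm} \label{thm:main}
The connected simple Lie groups with the AP are exactly those of real rank at most one.
\end{thm}
\begin{proof}
Let $G$ be a connected simple Lie group. If its real rank is at least two, then $G$ fails the AP by Theorem \ref{thm:noap}. If its real rank is zero, then $G$ is compact and $1 \in A(G)$. If its real rank is one, then $G$ is weakly amenable. This is the theorem of Cowling and Haagerup \cite{ch} when the center is finite, and that of Hansen \cite{hansen} in the remaining case, where $G$ is the universal covering group of some $\SU(1,n)$. Hence $G$ has the AP (see Section \ref{subsec:ap}).
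\end{proof}

\begin{thm} \label{thm:lp}
If $\Gamma$ is a lattice in a connected simple Lie group of higher rank and $p \in (1,\frac43) \cup (4,\infty)$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP.
\end{thm}
\begin{proof}
Otherwise the ambient group would have the $\apschur$ by (S3), contrary to Theorem \ref{thm:noapschur}.
\end{proof}

According to a recent preprint of Lai and Liu \cite{lailiu}, the group $\SL(3,\bbR)$ has the $\apschur$ for $\frac43 \leq p \leq 4$. By their result, the range in Theorem \ref{thm:noapschur} is the largest one that is valid for all higher rank groups at once.

\end{document}
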